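\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\tn}[1]{\left\|#1\right\|_{\mathbb T}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Typical prime systems with many self-joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the odometer whose $k$th base is $\lfloor k^s\rfloor+1$, with $s>1$. We show that almost every first return map to an interval $[0,x)$ is prime, rigid, and rank 1, that its self-joinings of every order form a Poulsen simplex, and that a dense set of its self-joinings are non-trivial relatively weakly mixing extensions of both coordinates. For an arbitrary odometer, we give a necessary and sufficient condition for a typical first return map to be prime. The condition fails when $0<s\le1$, which disproves a conjecture of Chaika and Kra.
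\end{abstract}

\maketitle

\section{Introduction}

A measure preserving system is \emph{prime} if, up to null sets, its only invariant $\sigma$-algebras are the trivial one and the full one. The classical way to prove that a system is prime is to show that it has few self-joinings. Chaika and Kra~\cite[Theorem 1.1]{CK} showed that a rigid, rank 1, prime system can have many. They constructed one whose $2$-fold self-joinings form a Poulsen simplex and include an ergodic non-product joining that is not a distal extension of the system. We show that a stronger form of this behavior is typical in a natural family.

Fix integers $a_k\ge2$, and set $q_0=1$ and $q_n=a_1\cdots a_n$. Write $x\in(0,1)$ as
$$x=\sum_{k\ge1}\frac{b_k}{q_k},\qquad 0\le b_k<a_k.$$
The \emph{odometer} $S\colon[0,1)\to[0,1)$ adds $1$ to the first digit and carries to the right. Throughout, $T=T_x$ is the first return map of $S$ to $Y=[0,x)$, and $\nu$ is normalized Lebesgue measure on $Y$.

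\begin{thm}\label{thm:main}
Let $a_k=\lfloor k^s\rfloor+1$ with $s>1$. For almost every $x$, the system $(Y,\nu,T)$ is prime, rank 1, and rigid, and it has the following properties:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} For every $m\ge2$, its $m$-fold self-joinings form a Poulsen simplex.
\item\label{B} The ergodic non-product joinings that are non-trivial relatively weakly mixing extensions of both coordinates are dense among its $2$-fold self-joinings.
\end{enumerate}
\end{thm}

Thus a single example is replaced by a set of full measure, and order $2$ by all orders. The single non-distal joining is replaced by a dense set of joinings that contain no non-trivial isometric extension of either coordinate.

Chaika and Kra conjectured that for every sequence $(a_k)$, almost every $T_x$ is prime~\cite[Conjecture 2]{CK}. This is false, and the obstruction can be identified exactly. Call a measurable $f\colon Y\to[0,1]$ an \emph{observable}, and set
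\begin{gather*}
\rho_f(i)=\|f\circ T^i-f\|_{L^1(\nu)},\qquad \ell_k=\min\{a_k,q_{k-1}\},\\
N_k(f,\eps)=\bigl|\{1\le i\le \ell_k\colon\rho_f(i)<\eps\}\bigr|.
\end{gather*}

\begin{thm}\label{thm:criterion}
Let $(a_k)$ be arbitrary. For almost every $x$, the system $(Y,\nu,T)$ is rank 1, rigid, and weakly mixing, it satisfies \ref{A} and \ref{B} if $(a_k)$ is unbounded, and the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $T$ is prime.
\item\label{b} Every non-constant observable $f$ satisfies $\inf\{\rho_f(b_k)\colon b_k\ne0\}>0$.
\item\label{c} For every non-constant observable $f$, there exists $\eps>0$ such that $\sum_kN_k(f,\eps)/\ell_k<\infty$.
\end{enumerate}
\end{thm}

So $T_x$ has a non-trivial factor precisely when some non-constant function is rigid along non-zero digits of $x$. Estimating the series in~\ref{c} gives conditions on the odometer alone.

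\begin{thm}\label{thm:explicit}
Almost every $T_x$ is prime in each of the following cases, where $C$ denotes a constant:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{e1} $(a_k)$ is bounded.
\item\label{e2} $a_k=O(k^C)$ and $\sum_k\exp((\log a_k)^\alpha)/a_k<\infty$ for some $\alpha>1/2$.
\item\label{e3} $\sum_k1/a_k<\infty$ and $|\{k\colon a_k<q_n\}|\le C^nn!$ for all $n$.
\end{enumerate}
Almost every $T_x$ commutes with an automorphism of order $2$, and is not prime, if $a_k\to\infty$ and one of the following holds:
\begin{enumerate}[resume,label=\textup{(\arabic*)}]
\item\label{e4} $\sum_k1/a_k=\infty$.
\item\label{e5} $a_k=O(k^C)$ and $\sum_k\exp((\log a_k)^\alpha)/a_k=\infty$ for some $\alpha<1/2$.
\end{enumerate}
\end{thm}

For $a_k=\lfloor k^s\rfloor+1$, the conjecture therefore holds when $s=0$ or $s>1$, and fails when $0<s\le1$. More finely, for $a_k\asymp k\exp((\log k)^\alpha)$ it holds when $1/2<\alpha\le1$ and fails when $0<\alpha<1/2$. In particular, convergence of $\sum 1/a_k$ is not sufficient. Case~\ref{e3} covers regular growth of any faster rate, such as $a_k=2^k$. Indeed, if $s_k=\log a_k/\log k$ is eventually non-decreasing and greater than $1$, then $q_n=O((n!)^{s_n})$, and so $a_k<q_n$ forces $k=O(n!)$.

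\subsection{Context of the results}
Systems with minimal self-joinings are prime~\cite{Rud}, and Chacon's map is an example~\cite{dJRS}. Veech~\cite{Veech} described the factors of simple systems, and del Junco and Rudolph~\cite{dJR} built a simple prime map that is rigid and rank 1. Prime systems that are not simple were found by Glasner and Weiss~\cite{GW} and, among Poisson suspensions, by Parreau and Roy~\cite{PR}. After~\cite{CK}, Chaika and Robertson~\cite{CR} constructed a mildly mixing rank 1 system without minimal self-joinings. It is prime, but not rigid.

The examples in~\cite{CK,CR} are first return maps of odometers to carefully designed sets, and the scales that create joinings are separated by long stretches of scales resembling Chacon's map. In Theorem~\ref{thm:main} there is no such separation. At the other extreme, Ryzhikov~\cite{Ryz} proved that bounded, weakly mixing, non-rigid rank 1 constructions have minimal self-joinings.

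Several of our tools come from this literature. The approximation of joinings by averages of off diagonal joinings is due to King~\cite{King} (see also~\cite{CE}). The device of using one power of $T$ to imitate two others comes from Chaika and Eskin~\cite{CE} and~\cite{CK}; the resulting weak limits are familiar for Katok's map~\cite{RyzN}. Lemma~\ref{lem:match} is a quantitative form of the argument used for Chacon's map in~\cite{dJRS}, and the idea of reducing a power of $T$ scale by scale is from~\cite[Section 5]{CK}. Roots and elements of finite order in the centralizer of a generic transformation were obtained by King~\cite{KingR} and Ageev~\cite{Ag}. The new ingredients are Lemma~\ref{lem:key}, which identifies the only way that the reduction can fail, the symmetry argument in Proposition~\ref{prop:prime}, which replaces the study of convolution powers in~\cite[Section 6]{CK}, and the estimates of Sections~\ref{sec:criterion} and~\ref{sec:count}.

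\subsection{A brief outline and a question}
Section~\ref{sec:defs} fixes terminology, and Section~\ref{sec:system} describes the towers of $T$. Properties~\ref{A} and~\ref{B} are proved in Section~\ref{sec:joinings}. Section~\ref{sec:factor} gives a condition on the digits of $x$ under which $T$ is prime. We prove Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion} and Theorem~\ref{thm:explicit} in Section~\ref{sec:count}. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:criterion} and case~\ref{e2}.

Although Theorem~\ref{thm:criterion} applies to all odometers, we do not know how to restate~\ref{c} in closed form for an arbitrary sequence $(a_k)$. In particular, we leave open what happens at the exponent $\alpha=1/2$.

\section{Definitions and notation}\label{sec:defs}

\subsection{Systems and joinings}
An \emph{$m$-fold self-joining} is a $T\times\dots\times T$-invariant measure on $Y^m$ whose marginals all equal $\nu$. We topologize the set $J_m$ of these by convergence of the integrals of $f_1\otimes\dots\otimes f_m$, for bounded measurable $f_j$. As $T$ is ergodic, $J_m$ is a compact metrizable simplex whose extreme points are the ergodic joinings. It is a \emph{Poulsen simplex} if these are dense. For $\bi\in\Z^m$, the \emph{off diagonal joining} $\Delta(\bi)$ is the image of $\nu$ under $u\mapsto(T^{i_1}u,\dots,T^{i_m}u)$. It is ergodic.

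\subsection{Relatively weakly mixing extensions}
We identify $\lambda\in J_2$ with the Markov operator $P$ on $L^2(\nu)$ given by $\int f_0\otimes f_1\,d\lambda=\int f_0\cdot Pf_1\,d\nu$. Its relatively independent square over the first coordinate is the joining $\omega_P\in J_3$ defined by
$$\int f_0\otimes f_1\otimes f_2\,d\omega_P=\int f_0\cdot Pf_1\cdot Pf_2\,d\nu.$$
The joining $\lambda$ is a \emph{relatively weakly mixing} extension of the first coordinate if $\omega_P$ is ergodic. The extension is trivial exactly when $P$ is an isometry. For the second coordinate, replace $P$ by $P^*$. A non-trivial relatively weakly mixing extension has no non-trivial isometric intermediate extension, and so is not distal. See~\cite{Gl} for this background.

\subsection{Observables}
The function $\rho_f$ is even and subadditive, and $|\rho_f-\rho_g|\le2\|f-g\|_1$. An \emph{$n$-cylinder} is an interval $[j/q_n,(j+1)/q_n)$. A \emph{step function} is a function $g\colon[0,1)\to[0,1]$ that is constant on the $n$-cylinders for some $n$. We write $\iota(u)=u$, and $\tn{\cdot}$ denotes distance to the nearest integer.

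\section{Description of the system}\label{sec:system}

\subsection{Towers and blocks}
Set $h_n=\lfloor q_nx\rfloor$ and $\theta_n=q_nx-h_n$, so that
$$h_n=a_nh_{n-1}+b_n,\qquad \theta_{n-1}=(b_n+\theta_n)/a_n.$$
We assume that $\theta_n>0$ for all $n$, and only consider $n$ with $h_n\ge1$. The odometer permutes the $n$-cylinders cyclically. Let $I_n$ be the one containing $x$. Starting after $I_n$, list those contained in $Y$ in the order in which $S$ visits them, and give them the \emph{positions} $0,\dots,h_n-1$. Give $I_n\cap Y$ the position $h_n$. Let $p_n(u)$ be the position of $u\in Y$, and set
$$\Lambda_n(u)=\{t\in\Z\colon p_n(T^tu)=0\}.$$
This set cuts $\Z$ into the \emph{$n$-blocks} of $u$. Along each block, $p_n(T^tu)$ runs through $0,\dots,h_n-1$ and then possibly takes the value $h_n$. A block of length $h_n+\gamma$ is said to have \emph{gap} $\gamma\in\{0,1\}$, and the block containing $0$ is the \emph{current} block. Since $\nu(I_n\cap Y)=\theta_n/(h_n+\theta_n)$, for each $j\in\Z$ we have
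\begin{equation}\label{eq:gap}
\nu(\{u\colon\text{the $j$th $n$-block from the current one has gap }1\})\le2\theta_n.
\end{equation}

At successive visits of an $S$-orbit to $I_{k-1}$, the $k$th digit increases by $1$ modulo $a_k$. The visit lies in $Y$ if this digit is less than $b_k$, outside $Y$ if it is greater, and in $I_k$ if it equals $b_k$. Hence a $k$-block of gap $\gamma$ is the union of $a_k$ consecutive $(k-1)$-blocks, whose gaps spell the word
\begin{equation}\label{eq:word}
0^{a_k-1-b_k}\,1^{b_k}\,\gamma.
\end{equation}
Let $R_k$ be the set of non-zero numbers among $b_k$, $b_k+1$, $a_k-1-b_k$, and $a_k-b_k$. A \emph{run} is a maximal constant stretch in the sequence of gaps of the $(k-1)$-blocks. In each copy of~\eqref{eq:word}, a run of $1$'s can begin at only one place, and it can end at only two adjacent places. This gives:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Two adjacent runs have total length at least $a_k-1$, and at least $a_k$ if the run of $1$'s comes first.
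\item\label{R2} If a run of the letter $1-\gamma$ has length $r<a_k-1$, then $r\in R_k$, and every $k$-block contains $a_k-1-r$ consecutive $(k-1)$-blocks of gap $\gamma$.
\end{enumerate}
We say that $n$ is \emph{mixed} if, for every $u$, each interval of length $6h_n$ meets $(n-1)$-blocks of both gaps. By~\eqref{eq:word}, this holds if $1\le b_n\le a_n-2$, and also if $b_n=0$, $b_{n+1}=1$, and $a_{n+1}=2$.

Given $u,v\in Y$, let $s$ be the start of the current $n$-block of $u$, and let $s'$ be the element of $\Lambda_n(v)$ nearest to $s$, the smaller one in case of a tie. The \emph{offset} is
$$d_n(u,v)=s'-s.$$
Then $|d_n|\le(h_n+1)/2$, and $d_n(T^tu,T^tv)$ is constant on each $n$-block of $u$. Moreover, $d_n(u,T^iu)=-i$ when $|i|<h_n/2$.

\subsection{Rigidity and weak mixing}
The variable $\theta_n$ is uniformly distributed and independent of $b_1,\dots,b_n$, and the digits are independent. So for almost every $x$, the sequence $(\theta_n)$ is dense in $[0,1]$ and infinitely many $n$ are mixed.

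\begin{lem}\label{lem:basic}
The map $T$ is rank 1. It is rigid if $\liminf\theta_n=0$, and weakly mixing if $\theta_n\in[1/4,3/4]$ infinitely often.
\end{lem}

\begin{proof}
The cylinders in positions $0,\dots,h_n-1$ form a Rokhlin tower, and these towers generate. If $p_n(u)<h_n$ and the current $n$-block has gap $\gamma$, then $u$ and $T^{h_n+\gamma}u$ lie in the same $n$-cylinder. By~\eqref{eq:gap},
\begin{equation}\label{eq:rigid}
\rho_\iota(h_n)\le2\theta_n+1/q_n,
\end{equation}
which gives rigidity. For large $n$ with $\theta_n\in[1/4,3/4]$, each gap occurs on a set of measure at least $1/5$. Approximating an eigenfunction by functions constant on cylinders shows that its eigenvalue $\zeta$ satisfies $\zeta^{h_n}\to1$ and $\zeta^{h_n+1}\to1$ along these $n$. Thus $\zeta=1$.
\end{proof}

\section{Joinings}\label{sec:joinings}

\begin{lem}[compare~\cite{King,CE}]\label{lem:king}
If $\liminf\theta_n=0$, then finite convex combinations of off diagonal joinings are dense in $J_m$.
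\end{lem}

\begin{proof}
Let $(u_1,\dots,u_m)$ have law $\lambda\in J_m$, and set $i_j=-d_n(u_1,u_j)$. The vector $\bi$ is constant on the $n$-blocks of $u_1$. By invariance of $\lambda$, conditionally on $p_n(u_1)<h_n$, the position $p_n(u_1)$ is uniform and independent of $\bi$. Let $\alpha$ be the conditional law of $\bi$.

Call $u$ \emph{flat} if its current $n$-block and the two on either side have gap $0$. By~\eqref{eq:gap}, this has probability at least $1-10\theta_n$. If $u_j$ is flat, then $p_n(u_j)\equiv p_n(u_1)+i_j$ modulo $h_n$. If $u$ is flat and $|i|\le h_n$, then $p_n(T^iu)\equiv p_n(u)+i$. Hence the laws of $(p_n(u_j))_j$ under $\lambda$ and under $\sum\alpha(\bi)\Delta(\bi)$ differ by $O(m\theta_n)$ in total variation. Now let $n\to\infty$ with $\theta_n\to0$.
\end{proof}

\begin{prop}\label{prop:joinings}
Assume that $\liminf\theta_n=0$, and that $a_k\to\infty$ and $b_k/a_k\to1/2$ along some subsequence. Then \ref{A} and \ref{B} hold.
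\end{prop}

In the rest of this section, $k$ tends to infinity along this subsequence.

\subsection{Poulsen simplices}
For $i,i'\in\Z$, set $i*_ki'=i+(i-i')h_{k-1}$, and extend this to vectors coordinatewise. Let $E_k$ be the set of points whose current $(k-1)$-block has gap $1$. Fix $i$ and $i'$. By~\eqref{eq:word}, off a set of measure $o(1)$, the $|i-i'|+2$ blocks on either side of the current $(k-1)$-block have the same gap $\gamma$ as it does. Then $T^{i*_ki'}u$ and $T^{i-(i-i')\gamma}u$ lie in the same $(k-1)$-cylinder. Thus for all $f\in L^2(\nu)$,
\begin{equation}\label{eq:splice}
\bigl\|f\circ T^{i*_ki'}-\one_{E_k^c}\,f\circ T^i-\one_{E_k}\,f\circ T^{i'}\bigr\|_2\to0.
\end{equation}
Since $\nu(E_k)\to1/2$ and $\nu(E_k\triangle TE_k)\to0$, ergodicity implies that $\one_{E_k}\to1/2$ weakly. It follows that
\begin{equation}\label{eq:mid}
\Delta(\bi*_k\bi')\to\tfrac12\bigl(\Delta(\bi)+\Delta(\bi')\bigr).
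\end{equation}
So the closure of the set of off diagonal joinings is convex. By Lemma~\ref{lem:king} it is all of $J_m$, which proves~\ref{A}.

\subsection{Relative weak mixing is residual}
Give $J_2$ the finer topology in which $P_n\to P$ when both $P_n\to P$ and $P_n^*\to P^*$ strongly. This topology is completely metrizable, and $P\mapsto\omega_P$ is continuous for it. For a finitely supported probability $\alpha$ on $\Z$, let $P_\alpha f=\sum\alpha(i)f\circ T^i$. A convex subset of a Hilbert space has the same weak and norm closures. Applying this to the tuples $(P_\alpha f_j,P_\alpha^*f_j)_{j\le n}$ and using Lemma~\ref{lem:king}, we see that the $P_\alpha$ are dense in the finer topology.

For a real continuous function $F$ on $[0,x]^3$, set
$$v(P,F)=\inf_{L\ge1}\Var_{\omega_P}\Bigl(\frac1L\sum_{t=0}^{L-1}F\circ(T\times T\times T)^t\Bigr).$$
This is upper semicontinuous in $P$, and it equals the variance of the conditional expectation of $F$ on the invariant sets. Since $\omega_{P_\alpha}=\sum\alpha(i)\alpha(j)\Delta(0,i,j)$ is a mixture of ergodic measures, $v(P_\alpha,F)$ is the variance of $\int F\,d\Delta(0,i,j)$ under $\alpha\times\alpha$.

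Let $\alpha_k$ be the image of $\alpha\times\alpha$ under $*_k$. By~\eqref{eq:splice} and the identity $-(i*_ki')=(-i)*_k(-i')$, we have $P_{\alpha_k}\to P_\alpha$ in the finer topology. By~\eqref{eq:mid}, $v(P_{\alpha_k},F)$ converges to the variance of an average of two independent copies, namely $v(P_\alpha,F)/2$. Iterating, the open set $\{P\colon v(P,F)<\eps\}$ is dense for every $\eps>0$.

Letting $F$ range over a countable dense set, we conclude that $\omega_P$ is ergodic for a residual set of $P$. The same holds for $\omega_{P^*}$, as $P\mapsto P^*$ is a homeomorphism. The joining itself is a factor of $\omega_P$, and so is then ergodic. Finally, let $\Theta$ be the operator of $\nu\times\nu$. The set of $P$ for which $P$ or $P^*$ is an isometry is closed. It has empty interior because it contains no $(1-t)P+t\Theta$ with $0<t\le1$. The set $\{\Theta\}$ is also nowhere dense. This proves~\ref{B}, and with it Proposition~\ref{prop:joinings}.\qed

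\section{Coding and the behavior of a factor}\label{sec:factor}

Two points in the same fiber of a factor have nearly the same coding by some step function. We show that for such pairs, the offset at scale $k-1$ is determined by the offset at scale $k$ and by a gap that the two points share. This fails only if the length of a short run is almost a period of the coding.

\subsection{Close pairs}
In this subsection and the next, $g$ is a step function, $0<\kappa<1$, and $\rho_g(1)>\kappa$. All thresholds for ``large $k$'' and all terms $o(1)$ are uniform in the points involved.

Suppose that $s\in\Lambda_k(u)$, $s+d\in\Lambda_k(v)$, and $|d|\le2h_k/3$. We call this a \emph{$k$-overlap} with offset $d$ and \emph{error}
$$e=\frac1{h_k}\sum_{s\le t<s+h_k}|g(T^tu)-g(T^tv)|.$$

\begin{lem}\label{lem:overlap}
If two $k$-overlaps have offsets $d,d'$ and errors $e,e'$, and $|d-d'|\le2^{k/4}$, then $\rho_g(d-d')\le4(e+e')+o(1)$ as $k\to\infty$.
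\end{lem}

\begin{proof}
For large $j$, the function $g$ reads the same word on the first $h_j$ places of every $j$-block. So the sum of $|g(T^{t+i}u)-g(T^tu)|$ over a $j$-block is independent of the block, up to $O(|i|+1)$. Its average over any interval $I$ is therefore
$$\rho_g(i)+O\bigl((|i|+1)/h_j+h_j/|I|\bigr).$$
With $j=\lfloor k/2\rfloor$, the error is $o(1)$ when $|i|\le2^{k/4}$ and $|I|\ge h_k/4$.

Let $w(0),\dots,w(h_k-1)$ be the word read on a $k$-block. The $t$ for which $t$, $t-d$, and $t-d'$ all lie in $[0,h_k)$ form an interval of length at least $h_k/4$. Comparing with $w(t)$ shows that the sum of $|w(t-d)-w(t-d')|$ over this interval is at most $(e+e')h_k$.
\end{proof}

\begin{lem}\label{lem:match}
Let $k$ be large, $s\in\Lambda_k(u)$, $s'\in\Lambda_k(v)$, and $|s-s'|\le h_k/2+1$. If
$$\sum_{|t-s|\le3h_k}|g(T^tu)-g(T^tv)|\le\kappa h_k/4,$$
then the $k$-blocks starting at $s$ and $s'$ have the same gap, and so do the two blocks preceding them.
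\end{lem}

\begin{proof}
Otherwise two consecutive overlaps have offsets differing by $1$ and total error at most $\kappa/4$. This contradicts Lemma~\ref{lem:overlap}.
\end{proof}

Call $(u,v)$ \emph{$\delta$-close} if $\sum_{|t|\le M}|g(T^tu)-g(T^tv)|\le\delta M$ for all real $M\ge1$. For any $\lambda\in J_2$, the maximal ergodic theorem, applied in both directions of time, gives
\begin{equation}\label{eq:max}
\lambda(\{(u,v)\text{ not $\delta$-close}\})\le\frac8\delta\int|g(u)-g(v)|\,d\lambda.
\end{equation}
Suppose that $\delta\le\kappa/500$, $k$ is large, and $(u,v)$ is $\delta$-close. Applying Lemma~\ref{lem:match} to successive blocks shows that
\begin{equation}\label{eq:agree}
\Lambda_k(v)\text{ and }\Lambda_k(u)+d_k(u,v)\text{ agree on }[-100h_k,100h_k].
\end{equation}

\subsection{Passing to a lower scale}

\begin{lem}\label{lem:key}
Set $\eta=\kappa/1000$ and $\delta=\eta\kappa/6000$. Let $k$ be large, and assume that $\rho_g(r)>\kappa$ for all $r\in R_k$ with $r\le\kappa a_k$. If $(u,v)$ is $\delta$-close and $D=|d_k(u,v)|\ge h_{k-1}/2$, then all $(k-1)$-blocks of $u$ that meet $[-10D,10D]$ have the same gap.
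\end{lem}

\begin{proof}
Write $a=a_k$ and $h=h_{k-1}$. Enumerate $\Lambda_{k-1}(u)$ as $(t_j)$, with $t_0\le0<t_1$, and let $\gamma_j$ be the gap of the block starting at $t_j$. By~\eqref{eq:agree}, $g(T^tv)=g(T^{t-d_k(u,v)}u)$ for $|t|\le98h_k$, and so
\begin{equation}\label{eq:period}
\sum_{|t|\le100D}|g(T^tu)-g(T^{t+D}u)|\le101\delta D.
\end{equation}
For each $j$, choose $c_j\ge1$ with $|t_{j+c_j}-t_j-D|\le h/2+1$, and let $c=c_0$. Since $D\le a(h+1)/2$, we have $c\le(a+1)/2+(a+2)/(2h)$. As $c$ is an integer and $h$ is large,
$$c\le2a/3\quad\text{and}\quad ch/3\le D\le2ch.$$

\emph{Step 1: the gaps are almost $c$-periodic.}
Call $j$ \emph{bad} if $|j|\le23c$ and the part of the sum~\eqref{eq:period} over $|t-t_j|\le3h$ exceeds $\kappa h/4$. These windows lie in $[-100D,100D]$, and each $t$ is in at most $7$ of them. So there are at most $5656\delta c/\kappa\le\eta c$ bad indices. Lemma~\ref{lem:match}, applied to $(u,T^Du)$ at scale $k-1$, gives $\gamma_j=\gamma_{j+c_j}$ for every other $j$ with $|j|\le23c$.

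We may assume that $|c_j-c|\le2\eta c$ in this range. Indeed, if $\eta c<1$, then no index is bad. Lemma~\ref{lem:match} then shows inductively that $t_{j+c}-t_j$ is constant, so that we can take $c_j=c$. If $\eta c\ge1$, the bound follows from $c_jh\le c(h+1)+h+2$ and $ch\le c_j(h+1)+h+2$.

Suppose that $\gamma_{j_0-1}\ne\gamma_{j_0}$ with $|j_0|\le22c$, and let $r_1,r_2$ be the lengths of the runs before and after $j_0$. The number of $j$ in the first run with $j+c$ in the second is $\min\{c,r_1,r_2,r_1+r_2-c\}$, if this is positive. For all but $4\eta c$ of these, $j+c_j$ is also in the second run, and then $j$ is bad. Hence
\begin{equation}\label{eq:change}
\min\{c,\ r_1,\ r_2,\ r_1+r_2-c\}\le5\eta c.
\end{equation}

\emph{Step 2: finding a short run.}
Assume that the conclusion fails, so that the gap changes at some $j_0$ with $|j_0|\le21c$. By~\eqref{eq:change}, one of the adjacent runs is shorter than $c$. Moving to its other end if necessary, we may assume that $|j_0|\le22c$ and that the change is from $1$ to $0$. By~\ref{R1}, we then have $r_1+r_2-c\ge a-c\ge c/2$. So~\eqref{eq:change} shows that one of the two runs has length $r\le5\eta c$.

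In particular $c\ge200$ and $r\le5\eta a\le\kappa a$, and $r\in R_k$ by~\ref{R2}. Let $1-\gamma$ be the letter of this short run. By~\ref{R1}, the runs of $\gamma$ on its two sides each have length at least $a-1-r\ge1.4c$.

\emph{Step 3: the length $r$ is almost a period.}
Let $H=h+\gamma$. Let $w$ be the $H$-periodic extension of the word that $g$ reads on a $(k-1)$-block of gap $\gamma$, and set
$$\tilde\rho(i)=\frac1H\sum_{t=0}^{H-1}|w(t+i)-w(t)|.$$
This function is even, subadditive, and $H$-periodic. The short run occupies a time interval $[\tau,\tau')$, with $\tau'-\tau=r(h+1-\gamma)\equiv\pm r$ modulo $H$. We have $g(T^tu)=w(t-\tau)$ on $[\tau-1.4ch,\tau)$, and $g(T^tu)=w(t-\tau')$ on $[\tau',\tau'+1.4ch)$. Also $0.9ch\le D\le1.1ch$ and $\tau'-\tau\le0.1ch$.

For $t\in[\tau-ch/4,\tau)$, the summand in~\eqref{eq:period} is therefore $|w(t-\tau)-w(t+D-\tau')|$. For $t\in[\tau',\tau'+ch/4)$, it is $|w(t-\tau')-w(t+D-\tau')|$. Each of these two intervals lies in $[-100D,100D]$ and contains at least $c/5$ full periods. Hence
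$$\tilde\rho(r)\le\tilde\rho(D+\tau-\tau')+\tilde\rho(D)\le\frac{101\delta D}{ch/5}\le600\delta.$$
By~\ref{R2}, on every $k$-block the function $g$ reads $a-1-r$ consecutive periods of $w$, and at most $(r+1)(h+1)$ times remain. Averaging over $k$-blocks, we obtain
$$\rho_g(r)\le\tilde\rho(r)+5r/a\le600\delta+25\eta<\kappa,$$
contrary to the hypothesis.
\end{proof}

\subsection{A condition for $T$ to be prime}

\begin{prop}\label{prop:prime}
Assume that $\liminf\theta_n=0$ and that infinitely many $n$ are mixed. Assume also that for every non-constant observable $f$, there exists $\kappa>0$ such that $\rho_f(r)>2\kappa$ for all large $k$ and all $r\in R_k$ with $r\le\kappa a_k$. Then $T$ is prime.
\end{prop}

\begin{proof}
Let $\mathcal A$ be an invariant $\sigma$-algebra containing a set of measure strictly between $0$ and $1$, and let $f$ be the indicator of this set. Let $\lambda\in J_2$ and $\lambda_3\in J_3$ be the relatively independent joinings over $\mathcal A$. We show that $\lambda$ is the diagonal measure, which means that $\mathcal A$ is the full $\sigma$-algebra.

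Decrease $\kappa$ so that $\rho_f(1)>2\kappa$, take $\delta$ from Lemma~\ref{lem:key}, and fix $\eps>0$. Choose a step function $g$ with $\|f-g\|_1<\min\{\kappa/2,\eps\delta/16\}$. Since $f(u)=f(v)$ for $\lambda$-almost every $(u,v)$, we have $\int|g(u)-g(v)|\,d\lambda<\eps\delta/8$. By Lemma~\ref{lem:king}, $\lambda$ is a limit of joinings $\lambda_\alpha=\sum\alpha(i)\Delta(0,i)$ that satisfy the same bound. By~\eqref{eq:max}, under $\lambda$ and under each $\lambda_\alpha$, a pair is $\delta$-close with probability at least $1-\eps$. Fix a mixed $n$ so large that~\eqref{eq:agree} and Lemma~\ref{lem:key} apply for all $k\ge n$.

We claim that if $(u,v)$, $(u,T^iu)$, and $(v,T^iv)$ are all $\delta$-close, then
\begin{equation}\label{eq:square}
d_k(u,T^iu)=d_k(v,T^iv)\quad\text{for all }k\ge n.
\end{equation}
Both sides equal $-i$ when $k$ is very large, and we argue by downward induction. Suppose that both equal $d$ at scale $k>n$. If $|d|<h_{k-1}/2$, then by~\eqref{eq:agree} both equal $d$ at scale $k-1$. Otherwise, Lemma~\ref{lem:key} shows that the $(k-1)$-blocks of $u$ meeting $[-10|d|,10|d|]$ have a common gap $\gamma$, and those of $v$ have a common gap $\gamma'$. Applying~\eqref{eq:agree} to $(u,v)$ at scale $k-1$ gives $\gamma=\gamma'$. Set $H=h_{k-1}+\gamma$. By~\eqref{eq:agree} at scale $k$, both offsets at scale $k-1$ equal the residue of $d$ modulo $H$ in $[-H/2,H/2)$. This proves~\eqref{eq:square}.

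Since $n$ is mixed, Lemma~\ref{lem:key} shows that $|d_n|<h_n/3$ for $\delta$-close pairs. Together with~\eqref{eq:agree}, this gives
\begin{equation}\label{eq:cocycle}
d_n(v,u)=-d_n(u,v)\quad\text{and}\quad d_n(u,z)=d_n(u,v)+d_n(v,z)
\end{equation}
whenever the pairs involved are $\delta$-close. Let $\psi=\operatorname{sign}d_n\in\{-1,0,1\}$, and set
$$K(\alpha)=\sum_i\alpha(i)\int\psi(u,v)\,\psi(u,T^iu)\,d\lambda(u,v).$$
The measure $\lambda$ is symmetric. By~\eqref{eq:square} and~\eqref{eq:cocycle}, exchanging $u$ and $v$ reverses the sign of the integrand, off a set of $(\alpha\times\lambda)$-measure at most $3\eps$. Hence $|K(\alpha)|\le3\eps$.

If $\Psi(u)$ is the conditional mean of $\psi(u,v)$ given $u$ under $\lambda$, then $K(\alpha)=\int\Psi(u)\psi(u,z)\,d\lambda_\alpha(u,z)$. The function $\psi$ is measurable with respect to the product of two finite partitions. So we can let $\lambda_\alpha\to\lambda$, and obtain
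$$\Bigl|\int\psi(u,v)\,\psi(u,z)\,d\lambda_3\Bigr|\le3\eps.$$

Now consider
$$\psi(u,v)\psi(u,z)+\psi(v,z)\psi(v,u)+\psi(z,u)\psi(z,v).$$
By symmetry, its $\lambda_3$-integral is at most $9\eps$. Off a set of measure at most $3\eps$, the three pairs are $\delta$-close. Then by~\eqref{eq:cocycle} the offsets are the differences of three real numbers, so the expression equals $1$ unless these numbers all coincide, in which case it equals $0$. On the exceptional set it is at least $-3$. Therefore $\lambda(\{d_n\ne0\})\le21\eps$.

By~\eqref{eq:agree}, the two points of a $\delta$-close pair with $d_n=0$ lie in the same $n$-cylinder. Letting $n\to\infty$ through mixed values gives $\lambda(\{u\ne v\})\le22\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{rem}
This already gives explicit examples in every odometer with $(a_k)$ unbounded. Choose indices $k_j$ with $a_{k_j}\to\infty$ and $k_{j+1}-k_j\to\infty$. Let $b_k=\lfloor a_k/2\rfloor$ at these indices and $b_k=0$ at all other large indices. For large $k$, the only possible element of $R_k$ below $a_k/4$ is $1$. By Lemma~\ref{lem:basic} and Propositions~\ref{prop:joinings} and~\ref{prop:prime}, $T$ has all of the properties in Theorem~\ref{thm:main}.
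\end{rem}

\section{The criterion for being prime}\label{sec:criterion}

\subsection{Producing an element of order two}
We say that an observable $f$ is \emph{resonant} if for every integer $t\ge0$ and every $\eps>0$, there are infinitely many $k$ with
$$\rho_f(b_k-t)<\eps,\qquad t\le b_k<\eps a_k-1,\qquad\theta_k<\eps.$$

\begin{lem}\label{lem:involution}
If $\iota$ is resonant, then $T$ commutes with an automorphism of order $2$ and is not prime.
\end{lem}

\begin{proof}
Write $\rho=\rho_\iota$ and fix $t\ge0$. Let $k\to\infty$ along a sequence on which $\rho(b_k-t)$, $(b_k+1)/a_k$, and $\theta_k$ tend to $0$. Then also $\theta_{k-1}\to0$. Set $c=\lfloor a_k/2\rfloor$ and $e=ch_{k-1}$. Since
$$2e+t=h_k-(b_k-t)-(a_k-2c)h_{k-1},$$
we have $\rho(2e+t)\to0$ by~\eqref{eq:rigid}.

Let $\Gamma(u)$ be the sum of the gaps of $c$ consecutive $(k-1)$-blocks of $u$, beginning with the current one. Off a set of measure $o(1)$, the points $u$ and $T^{e+\Gamma(u)}u$ lie in the same $(k-1)$-cylinder. Let $F=\{p_k\ge h_k/2\}$. By~\eqref{eq:gap} and~\eqref{eq:word}, $\Gamma=b_k\one_F$ off a set of measure $o(1)$. The sets $T^eF$ are asymptotically invariant and their measures tend to $1/2$, so ergodicity gives
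$$\rho(e)\le\int_{T^eF}|T^{b_k}u-u|\,d\nu+o(1)\le\int_{T^eF}|T^tu-u|\,d\nu+o(1)=\tfrac12\rho(t)+o(1).$$

Let $G$ be the weak closure of the powers of $T$ in the group of automorphisms of $(Y,\nu)$, written additively. It is abelian, and it is complete for the norm $\rho(R)=\int|Ru-u|\,d\nu\le1$. By the estimates above, symmetry, and density of the powers, for each $y\in G$ and $\eps>0$ there is $z\in G$ with $\rho(z)\le\rho(y)/2+\eps$ and $\rho(y-2z)<\eps$. Apply this again to $y-2z$, and continue with summable errors. Adding the results shows that we can in fact arrange $2z=y$.

Halving $T^{2^n}$ a total of $n$ times, with $n$ large, we obtain $z\in G$ with $2^nz=T^{2^n}$ and $\rho(z)<\rho(T)$. Then $z-T$ is a non-zero element whose order divides $2^n$. So $G$ contains an element $R$ of order $2$. The $R$-invariant sets form a $T$-invariant $\sigma$-algebra. It is not the full one since $R$ is not the identity, and it is not trivial since $\min\{u,Ru\}$ is not constant.
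\end{proof}

\subsection{The digits of a typical point}
The digit $b_k$ is uniformly distributed, but the set of almost periods that it should hit or miss depends on $x$ as well. The next lemma deals with this dependence.

\begin{lem}\label{lem:BC}
For almost every $x$, the following hold for every non-constant observable $f$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{BC1} If $\sum_kN_k(f,\eps)/\ell_k<\infty$ for some $\eps>0$, then $\liminf_k\min_{r\in R_k}\rho_f(r)>0$.
\item\label{BC2} If this series diverges for every $\eps>0$, then $f$ is resonant.
\end{enumerate}
\end{lem}

\begin{proof}
We use a superscript to show the dependence on $x$, and restrict to $x\ge x_0$, where $x_0=1/q_n$ for some $n$. If $x<x'$ and $i\ge1$, then $T_x^i=T_{x'}^i$ on $[0,x)$ off a set of Lebesgue measure at most $i(x'-x)$. Hence for every step function $g$ and every $i\in\Z$,
\begin{equation}\label{eq:lip}
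|\rho_g^x(i)-\rho_g^{x'}(i)|\le3|i|\,|x-x'|/x_0.
\end{equation}
Fix a step function $g$ with rational values, a rational $\eps\in(0,1/10)$, and an integer $t\ge0$. There are countably many such choices. Set $\delta=\eps x_0/100$ and $N_k=N_k(g,\eps)$, and take $k$ large. Let $\PP_{k-1}$ denote probability conditional on the $(k-1)$-cylinder $I$ containing $x$. We use L\'evy's conditional Borel--Cantelli lemma: if $E_k$ is a union of $k$-cylinders for each $k$, then almost surely, $E_k$ occurs infinitely often if and only if $\sum\PP_{k-1}(E_k)=\infty$.

\emph{Proof of \ref{BC1}.}
Let $E_k$ be the union of the $k$-cylinders containing some $x'$ with $\rho_g^{x'}(r)<\eps/4$ for some $r\in R_k(x')$. If $a_k\le\delta q_{k-1}$ and $x'\in I$, then~\eqref{eq:lip} gives $\rho_g^x(r)<\eps$. Each $r$ arises from at most four digits, so $\PP_{k-1}(E_k)\le4N_k/\ell_k$.

If $a_k>\delta q_{k-1}$, divide the possible $k$th digits into at most $2a_k/w$ windows of length at most $w=\lfloor\delta q_{k-1}\rfloor\le\ell_k$. Suppose that $x',x''\in I$ have $k$th digits in the same window, and that $\rho_g^{x'}(r')$ and $\rho_g^{x''}(r'')$ are less than $\eps/4$, where $r'$ and $r''$ are given by the same one of the four formulas defining $R_k$. Since $r''|x'-x''|\le a_kw/q_k\le\delta$ and $|r'-r''|\,|x-x'|\le\delta$, two applications of~\eqref{eq:lip} give $\rho_g^x(r'-r'')<\eps$. So each window contributes at most $4(N_k+1)$ digits to $E_k$, and $\PP_{k-1}(E_k)\le8(N_k+1)/w$.

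In both cases $\PP_{k-1}(E_k)=O(N_k/\ell_k+1/q_{k-1})$. So almost surely, if $\sum N_k/\ell_k<\infty$, then $\rho_g(r)\ge\eps/4$ for all large $k$ and all $r\in R_k$. Given $f$ as in~\ref{BC1}, apply this with $\eps$ such that $\sum N_k(f,2\eps)/\ell_k<\infty$ and $g$ such that $\|f-g\|_1<\eps/16$.

\emph{Proof of \ref{BC2}.}
Consider only $k$ with $a_k\ge(t+1)/\eps$. Let $x^-$ be the left endpoint of $I$. Let $E_k'$ be the event that $b_k=t+i+ch_{k-1}$ for some integers $i$ and $c$ with
$$0\le i\le\delta\ell_k,\qquad\rho_g^{x^-}(i)<3\eps,\qquad0\le ch_{k-1}\le\eps a_k.$$
Distinct pairs $(i,c)$ give distinct digits, as $\delta\ell_k<h_{k-1}$, and all these digits satisfy $b_k+1\le3\eps a_k$. There are at least $\max\{1,\eps a_k/q_{k-1}\}\ge\eps a_k/\ell_k$ choices of $c$. Some interval of length $\delta\ell_k$ contains at least $\delta N_k/2$ of the integers counted by $N_k$. Subtracting the least of these and using~\eqref{eq:lip}, we find at least $\delta N_k/2$ choices of $i$. Thus $\PP_{k-1}(E_k')\ge\eps\delta N_k/(2\ell_k)$.

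On $E_k'$ we have $\rho_g(i)<4\eps$. By~\eqref{eq:word}, the $c$ consecutive $(k-1)$-blocks beginning with the current one all have gap $0$, off a set of measure at most $(1+o(1))(b_k+c)/a_k\le5\eps$. So $\rho_g(ch_{k-1})\le5\eps$, and $\rho_g(b_k-t)<9\eps$. Finally, $\theta_k$ is uniform and independent of $b_1,\dots,b_k$. By L\'evy's zero-one law, almost surely, if $E_k'$ occurs infinitely often then so does $E_k'\cap\{\theta_k<\eps\}$.

Now let $f$ be as in~\ref{BC2}. By weak mixing, $\rho_f(i)>0$ for $i\ne0$. So for small $\eps'<\eps/2$ we have $N_k(f,\eps')=0$ whenever $a_k<(t+1)/\eps$. Choose $g$ with $\|f-g\|_1<\eps/4$. Then $N_k\ge N_k(f,\eps')$, and so $\sum\PP_{k-1}(E_k')=\infty$. We obtain infinitely many $k$ with $\rho_f(b_k-t)<10\eps$, $t\le b_k\le3\eps a_k-1$, and $\theta_k<\eps$. As $t$ and $\eps$ were arbitrary, $f$ is resonant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
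For almost every $x$, the hypotheses of Lemma~\ref{lem:basic} hold, and so do those of Proposition~\ref{prop:joinings} if $(a_k)$ is unbounded. It remains to prove the equivalence. Lemma~\ref{lem:BC}\ref{BC1} and Proposition~\ref{prop:prime} show that \ref{c} implies~\ref{a}.

Suppose that \ref{a} holds and \ref{b} fails. Then $\rho_f(b_{k_j})\to0$ for a non-constant $f$ and digits $b_{k_j}\ne0$, and $k_j\to\infty$ by weak mixing. The sets $A$ with $\nu(A\triangle T^{b_{k_j}}A)\to0$ form an invariant $\sigma$-algebra with respect to which $f$ is measurable. By~\ref{a} it is the full one, and so $\rho_\iota(b_{k_j})\to0$. By Lemma~\ref{lem:BC}\ref{BC1}, the series for $\iota$ diverges for every $\eps$. Then Lemma~\ref{lem:BC}\ref{BC2} and Lemma~\ref{lem:involution} contradict~\ref{a}.

Finally, suppose that \ref{c} fails for $f$, so that $f$ is resonant. Given $\eps>0$, rigidity provides $t\ge1$ with $\rho_f(t)<\eps$. Resonance then gives $k$ with $b_k\ge t$ and $\rho_f(b_k)<2\eps$. So \ref{b} fails.\qed

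\section{Counting almost periods}\label{sec:count}

We now prove Theorem~\ref{thm:explicit}. In case~\ref{e1}, weak mixing gives $N_k(f,\eps)=0$ for all $k$ when $\eps$ is small, and so \ref{c} holds. The other cases need bounds on
$$N(f,\eps;A)=|\{1\le i\le A\colon\rho_f(i)<\eps\}|.$$

\subsection{Cases \ref{e4} and \ref{e5}}
By Lemmas~\ref{lem:involution} and~\ref{lem:BC}, it suffices to show that $\sum N_k(\iota,\eps)/\ell_k=\infty$ for every $\eps\in(0,1)$. In case~\ref{e4} this holds because rigidity gives $N_k(\iota,\eps)\ge1$ for large $k$.

In case~\ref{e5}, we may therefore assume that $\sum1/a_k<\infty$. The events $b_j+1\le a_j/\sqrt n$, for $n/2<j\le n$, are independent, and their probabilities sum to at least $\sqrt n/2-O(1)$. By Chernoff's inequality and the Borel--Cantelli lemma, almost surely at least $\sqrt n/4$ of them occur, for all large $n$. For each such $j$, \eqref{eq:rigid} gives $\rho_\iota(h_{j-1})\le3/\sqrt n$. Choose $\lfloor\eps\sqrt n/4\rfloor$ of these heights. Their subset sums are distinct and at most $q_n$, so
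$$N(\iota,\eps;q_n)\ge2^{\lfloor\eps\sqrt n/4\rfloor}-1.$$
Since $\log q_n=O(n\log n)$ and $\alpha<1/2$, this gives $N(\iota,\eps;A)\ge\exp((\log A)^\alpha)$ for large $A$. As $\ell_k=a_k$ for large $k$, the series diverges.

\subsection{A summability estimate}
From now on $\sum1/a_k<\infty$, which holds in both remaining cases, and $f$ is a non-constant observable.

\begin{lem}\label{lem:sum}
For every $\eta>0$, there exist $\eps>0$ and $n_1$ such that if $\rho_f(i)<\eps$, then
$$\sum_{k>n_1}\min\Bigl\{\tn{\frac{b_k}{a_k}},\ \frac{|d_k(u,T^iu)|}{h_k}\Bigr\}\le\eta$$
for a set of $u$ of measure at least $1/2$.
\end{lem}

\begin{proof}
Choose $\kappa>0$ with $\rho_f(1)>2\kappa$. Set $\delta=\kappa/500$, and take $\eps<\kappa/2$ and a step function $g$ with $\|f-g\|_1<\eps$. By~\eqref{eq:max}, the set $\Omega$ of $u$ for which $(u,T^iu)$ is $\delta$-close has measure at least $1-24\eps/\delta$. Take $n_1$ such that~\eqref{eq:agree} holds for $k\ge n_1$.

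Let $B_k$ be the set of $u$ whose current $(k-1)$-block, starting at $s$ say, has a different gap from the $(k-1)$-block of $T^iu$ starting at $s+d_{k-1}(u,T^iu)$. For $k>n_1$, this set is disjoint from $\Omega$. Let $\phi_k(u)$ be the proportion of $t$ in the current $k$-block of $u$ with $T^tu\in B_k$, and let $G_k=Y\setminus\bigcup_{j>k}B_j$. The function $\one_{G_k}$ is constant along $k$-blocks, so $\int_{G_k}\phi_k\,d\nu=\nu(G_k\cap B_k)$. The sets $G_k\cap B_k$ are pairwise disjoint, and $\Omega\subset G_k$. Hence
\begin{equation}\label{eq:comp}
\int_\Omega\sum_{k>n_1}\phi_k\,d\nu\le\nu(Y\setminus\Omega)\le24\eps/\delta.
\end{equation}

Fix $u\in\Omega$ and $k>n_1$, and write $h=h_{k-1}$ and $d=d_k(u,T^iu)$. Let $\chi(t)$ be the gap of the $(k-1)$-block of $u$ containing $t$. By~\eqref{eq:word}, on $[-5h_k,5h_k]$ the function $\chi$ agrees with the $h_k$-periodic indicator of an arc $W\subset\Z/h_k\Z$ of length $b_k(h+1)$, except within distance $O(h)$ of the ends of the arc. By~\eqref{eq:agree}, the two gaps compared at time $t$ in the definition of $B_k$ are $\chi(t)$ and $\chi(t-d+O(h))$. Therefore
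$$\phi_k(u)\ge\frac{|W\triangle(W+d)|-O(h)}{h_k+1}\ge\min\Bigl\{\tn{\frac{b_k}{a_k}},\frac{|d|}{h_k}\Bigr\}-O(1/a_k).$$
Here we used that $|W\triangle(W+d)|\ge2\min\{|W|,h_k-|W|,|d|-1\}$ and that $h_k-|W|=(a_k-b_k)h$. Taking $\eps$ small and then $n_1$ large, the lemma follows from~\eqref{eq:comp} and Markov's inequality.
\end{proof}

\subsection{Case \ref{e3}}
Let $u_k$ denote the $k$th digit of $u$. If the current $(k-1)$-block of $u$ has index $j\in[0,a_k)$ in its $k$-block, then the derivation of~\eqref{eq:word} shows that $u_k\equiv b_k+j$ or $b_k+j+1$ modulo $a_k$. Also $p_k(u)/h_k=j/a_k+O(1/a_k+1/h_{k-1})$, and $d_k(u,v)\equiv p_k(u)-p_k(v)+O(1)$ modulo $h_k$. Hence
$$\frac{|d_k(u,v)|}{h_k}=\tn{\frac{u_k-v_k}{a_k}}+O\Bigl(\frac1{a_k}+\frac1{h_{k-1}}\Bigr),$$
and the errors are summable. Let $\eta=1/(100C)$, and take $\eps$ and $n_1$ from Lemma~\ref{lem:sum}. Define
$$Z_n(u,v)=\sum_{n_1<k\le n}\min\Bigl\{\tn{\frac{b_k}{a_k}},\tn{\frac{u_k-v_k}{a_k}}\Bigr\}.$$
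After increasing $n_1$, whenever $\rho_f(i)<\eps$ we have $Z_n(u,T^iu)\le2\eta$ on a set of $u$ of measure at least $1/2$.

Let $V_n(x)$ be the area of $\{(u,v)\in[0,1)^2\colon Z_n(u,v)\le2\eta\}$. If $A\ge q_n$, the points $Tu,\dots,T^Au$ visit each $n$-cylinder at most $A/h_n+1\le3A/(xq_n)$ times. Integrating over $u$ gives
\begin{equation}\label{eq:V}
N(f,\eps;A)/A\le6V_n(x)/x^2\qquad(A\ge q_n).
\end{equation}
Under Lebesgue measure on $(x,u,v)$, all digits are independent. If $j$ is uniform modulo $a$, the mean of $\exp(-t\tn{j/a})$ is at most $2/t+1/a$. Markov's inequality with $t=n/\eta$ gives
$$\int_0^1V_n\,dx\le e^{2\eta t}\prod_{n_1<k\le n}\Bigl(\frac4t+\frac2{a_k}\Bigr)\le\Bigl(\frac{4e^2\eta+o(1)}n\Bigr)^n.$$
The last step uses $\frac1n\sum_k\log(1+n/(2\eta a_k))\to0$, which holds by dominated convergence.

At most $M_n=C^{n+1}(n+1)!+1$ indices $k$ satisfy $q_n\le\ell_k<q_{n+1}$. By the choice of $\eta$, we have $\sum_nM_n\int V_n\,dx<\infty$. So for almost every $x$, the series $\sum_nM_nV_n(x)$ converges for every value of $n_1$. By~\eqref{eq:V}, condition~\ref{c} holds.

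\subsection{Case \ref{e2}}
Since $q_n\ge2^n$, and $\ell_k=a_k$ for large $k$, condition~\ref{c} follows from the next proposition.

\begin{prop}
Assume that $\sum1/a_k<\infty$ and $a_k=O(k^C)$, and let $0<\beta<1/10$. For almost every $x$ and every non-constant observable $f$, there exists $\eps>0$ such that $N(f,\eps;q_n)\le\exp(n^{1/2+2\beta})$ for all large $n$.
\end{prop}

The idea is that if $i$ has many non-zero digits, then the offset between $u$ and $T^iu$ has Gaussian fluctuations, and these cannot all be almost periods.

\begin{proof}
Write $a_k'=a_k-1-b_k$, and call $j$ \emph{central} if $\tn{b_j/a_j}\ge1/4$. By independence, Chernoff's inequality, and the Borel--Cantelli lemma, almost every $x$ has the following properties for all large $n$ and $j$:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} At most $n^{1/2+\beta}$ indices $k\le2n$ satisfy $\min\{b_k,a_k'\}<a_k/\sqrt n$.
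\item\label{D2} The interval $[j,j+10\log j]$ contains a central index.
\end{enumerate}
Lemma~\ref{lem:sum} with $\eta=1/5$ gives $\eps_0>0$ such that
\begin{equation}\label{eq:hole}
\rho_f(i')\ge\eps_0\quad\text{if $j$ is large and central and }h_j/4\le|i'|\le h_j/3.
\end{equation}
Fix $\eps>0$ with $51\sqrt\eps<\eps_0$ and $2\sqrt\eps<1/250$, and a step function $g$ with $\|f-g\|_1<\eps$. Let $n$ be large, and let $1\le i\le q_n$ satisfy $\rho_f(i)<\eps$. All estimates below are uniform in $i$.

\emph{Step 1: differences of offsets are almost periods.}
Set $m=\lfloor n^{1/3}\rfloor$ and $Q=q_{2n}/q_m$. Index the $m$-blocks in a $2n$-block by $y\in[0,Q)$, and write $y=\sum_{m<k\le2n}y_kq_{k-1}/q_m$ with $0\le y_k<a_k$. By~\eqref{eq:word}, block $y$ starts at time
$$t(y)=\sum_{m<k\le2n}\bigl(y_kh_{k-1}+(y_k-a_k')_+\bigr)$$
from the start of the $2n$-block. Thus $|t(y)-yq_mx|\le\sum_{k\le2n}a_k\le n^{O(1)}$. Let $z$ be an integer nearest to $i/(q_mx)$, so that $z=o(Q)$. For $y+z<Q$, set
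$$D(y)=t(y+z)-t(y)-i.$$
Then $|D(y)|\le2h_m/3$, and $D$ varies by at most $n^{O(1)}\le2^{m/4}$.

Blocks $y$ and $y+z$ give an $m$-overlap for $(u,T^iu)$ with offset $D(y)$. If $y+z+1<Q$, its error depends only on $y$. Each position in the $2n$th tower has measure at least $1/(2Qh_m)$, so the sum of these errors is at most $2Q\rho_g(i)\le6Q\eps$. Call $y$ \emph{good} if $y+z+1<Q$ and the error is at most $6\sqrt\eps$. A uniformly random $y$ is good with probability at least $1-\sqrt\eps-o(1)$. By Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:good}
\rho_f(D(y)-D(y'))\le51\sqrt\eps<\eps_0\quad\text{for all good }y,y'.
\end{equation}

\emph{Step 2: the offset is a sum of independent terms.}
Write $z=\sum_{m<k\le2n}z_kq_{k-1}/q_m$ with integers $|z_k|\le a_k/2$. The carries in the sum $y+z$ are $e_{m+1}=0$ and $e_{k+1}=\lfloor(y_k+z_k+e_k)/a_k\rfloor$. Let $y$ be uniformly random, and condition on the sequence of carries, with $e_{2n+1}=0$. The digits $y_k$ are then independent and uniform on intervals, and $D(y)$ is a constant plus a sum of terms $X_k$, where $X_k$ depends only on $y_k$.

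Call $k$ \emph{active} if $z_k\ne0$ and $v_k=\min\{b_k,a_k'\}\ge a_k/\sqrt n$. Suppose that $k$ is active and $e_k=e_{k+1}=0$. Up to a sign and an additive constant, $X_k$ is the number of $1$'s in a uniformly random window of length $c=|z_k|$ in the word $0^{a_k'}1^{b_k}$. As the window slides, this number increases in unit steps through a range of length
$$\mu_k=\min\{c,a_k',b_k,a_k-1-c\}\ge1.$$
It takes its least value $(a_k'-c)_++1$ times and its greatest value $(b_k-c)_++1$ times. If $c\le v_k/2$, both of these counts exceed $v_k/2$. Otherwise $\mu_k\ge v_k/2$. In either case, the lowest and highest thirds of the range each have probability at least $v_k/(6a_k)$. Hence
\begin{equation}\label{eq:var}
\Var X_k\ge\frac{\mu_k^2}{216\sqrt n}.
\end{equation}

\emph{Step 3: there are fewer than $n^{1/2+\beta}$ active indices.}
Suppose not. Given the earlier digits, each new carry is $0$ with probability at least $0.4$. So $e_k=e_{k+1}=0$ with probability at least $0.16$. Thus with probability at least $0.08-o(1)$, we have $e_{2n+1}=0$ and at least a proportion $0.08$ of the active indices satisfy $e_k=e_{k+1}=0$. Fix such a sequence of carries.

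There are $O(\log n)$ dyadic ranges for $\mu_k$. By~\eqref{eq:var}, there is $\mu$ with $1\le\mu\le n^{O(1)}$ such that those of our indices with $\mu\le\mu_k<2\mu$ have total variance at least $\mu^2n^{\beta/2}$. There is also a central $j$ with
$$\mu n^{\beta/10}\le h_j\le\mu n^{\beta/5}.$$
Indeed, the first $j$ satisfying the lower bound is $O(\log n)$. By~\ref{D2}, passing to the next central index multiplies the height by at most $\exp(O((\log\log n)^2))=n^{o(1)}$.

Each of the chosen terms has variance at most $\mu^2=o(h_j^2)$, so we can select a set $K$ of them with $2\sum_{k\in K}\Var X_k=(1+o(1))h_j^2$. Obtain $y'$ from $y$ by resampling the digits $y_k$, $k\in K$, independently from their conditional laws. By the Berry--Esseen theorem, the conditional law of $(D(y)-D(y'))/h_j$ is asymptotically standard normal. Its absolute value therefore lies in $[1/4,1/3]$ with probability at least $0.06$.

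For all other sequences of carries, set $y'=y$. Then $y$ and $y'$ are both uniform on $[0,Q)$. By~\eqref{eq:hole}, $\rho_f(D(y)-D(y'))\ge\eps_0$ with probability at least $1/250$. By~\eqref{eq:good}, this probability is at most $2\sqrt\eps+o(1)$, which contradicts the choice of $\eps$.

\emph{Step 4: the count.}
By Step 3 and~\ref{D1}, at most $2n^{1/2+\beta}$ of the digits $z_k$ are non-zero. There are $n^{O(1)}$ choices for the place and value of each. Every $z$ arises from at most $q_m+1\le\exp(O(n^{1/3}\log n))$ values of $i$. Therefore $N(f,\eps;q_n)\le\exp(O(n^{1/2+\beta}\log n))$, which proves the proposition and completes the proof of Theorem~\ref{thm:explicit}.
\end{proof}

\end{document}
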